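\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{cite}
\usepackage[left=2.2cm, right=2.2cm, top=3cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ff}{\bm{f}}
\newcommand{\nn}{\bm{n}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Hs}{\mathbf{H}_\sigma}
\newcommand{\Vs}{\mathbf{V}_\sigma}
\newcommand{\Ws}{\mathbf{W}_\sigma}
\newcommand{\Vm}{\mathbf{V}_m}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of well-posedness for the AGG model]{A short proof of the well-posedness of the two-dimensional Abels-Garcke-Gr\"{u}n model}
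\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof that the two-dimensional Abels-Garcke-Gr\"{u}n system with logarithmic potential has a unique global strong solution, which depends continuously on the initial data. The result is due to Giorgini (locally in time in bounded domains, globally on the torus) and to Abels, Garcke and Giorgini (globally in bounded domains). We treat both geometries at once by a single Galerkin scheme, whose unknowns are the velocity and the monotone part of the chemical potential. The scheme is a smooth system of ordinary differential equations in which the singular potential is kept unchanged. No viscous regularization, Schauder argument, local theory or prior result on the Cahn-Hilliard equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the strong solutions of the Abels-Garcke-Gr\"{u}n (AGG) system
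\begin{equation}
\label{AGG}
\begin{cases}
\partial_t (\rho(\phi)\uu) + \dv ( \uu \otimes \M) - \dv (\nu(\phi)D\uu) + \nabla P= - \dv(\nabla \phi \otimes \nabla \phi)\\
\dv \uu=0\\
\partial_t \phi +\uu\cdot \nabla \phi = \Delta \mu\\
\mu= -\Delta \phi+\Psi'(\phi)
\end{cases}
\end{equation}
in a bounded planar domain $\Omega$ or on the torus $\Omega=\T^2$. Here $\uu$ is the velocity of a binary mixture, $D\uu$ its symmetric gradient, $P$ the pressure, $\phi$ the concentration difference and $\mu$ the chemical potential. Given positive constants $\rho_1,\rho_2,\nu_1,\nu_2$, we put $\beta=\frac{\rho_1-\rho_2}{2}$ and define the density, the viscosity and the total mass flux by
\[
\rho(\phi)=\frac{\rho_1+\rho_2}{2}+\beta\phi,\qquad
\nu(\phi)=\frac{\nu_1+\nu_2}{2}+\frac{\nu_1-\nu_2}{2}\phi,\qquad
\M=\rho(\phi)\uu-\beta\nabla\mu .
\]
For $0<\theta<\theta_0$ and $s\in[-1,1]$, the Flory-Huggins potential is
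\[
\Psi(s)=F(s)-\frac{\theta_0}{2}s^2,\qquad
F(s)=\frac{\theta}{2}\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\]
We impose
\begin{equation}
\label{BIC}
\uu=\mathbf{0},\quad \partial_{\nn}\phi=\partial_{\nn}\mu=0\quad\text{on }\partial\Omega,
\qquad \uu(0)=\uu_0,\quad \phi(0)=\phi_0\quad\text{in }\Omega .
\end{equation}
On the torus, all boundary conditions in this paper are to be ignored. The last three equations in \eqref{AGG} give $\partial_t\rho(\phi)+\dv\M=0$, and they make the first one equivalent to
\begin{equation}
\label{NC}
\rho(\phi)\partial_t\uu+(\M\cdot\nabla)\uu-\dv(\nu(\phi)D\uu)+\nabla q=-\phi\nabla\mu,
\end{equation}
where $q=P+\frac12|\nabla\phi|^2+\Psi(\phi)-\phi\mu$. The energy balance is
\begin{equation}
\label{EE}
\ddt\int_\Omega \Big(\frac12\rho(\phi)|\uu|^2+\frac12|\nabla\phi|^2+\Psi(\phi)\Big)\dx
+\int_\Omega \big(\nu(\phi)|D\uu|^2+|\nabla\mu|^2\big)\dx=0 .
\end{equation}

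The system was introduced in \cite{AGG2012}, and weak solutions were constructed in \cite{ADG2013}. Giorgini \cite{G2021} proved that strong solutions exist and are unique in two dimensions, for a short time in bounded domains and for all times on $\T^2$. He discretizes only the velocity. The convective Cahn-Hilliard equation is solved by the theory of Abels \cite{A2009}, and the two problems are coupled by Schauder's theorem. On the torus, the local solution is then continued with the help of an estimate of the pressure.

Abels, Garcke and Giorgini \cite{AGG2024} removed the need for that estimate, and obtained global strong solutions in bounded domains. They showed that a drift in $L^2(0,T;H^1)$ suffices to propagate the regularity of the Cahn-Hilliard equation \cite[Theorem 2.4]{AGG2024}. To justify their computation, they regularize the drift and the initial datum and pass through the viscous Cahn-Hilliard equation, whose theory is developed in \cite[Appendix A]{G2022}. A solution of the coupled system has to be constructed separately. The recent extension \cite{GOW2026} to variable mobilities and surfactants follows the same pattern.

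Our purpose is to replace these layers by one finite-dimensional approximation. An ordinary Galerkin expansion of $\phi$ is ill suited to the problem. It does not preserve the bound $|\phi|\le1$, which keeps the density positive, and it does not allow nonlinear test functions in \eqref{AGG}$_4$. We expand instead the function
\[
w=-\Delta\phi+F'(\phi),
\]
and recover $\phi$ by solving this equation exactly. The map $w\mapsto\phi$ is smooth and produces functions with $\|\phi\|_{L^\infty}<1$. The whole approximate problem is therefore a smooth ordinary differential equation. The elliptic estimates for $\phi$ hold at the discrete level, and $\mu$ and $\partial_t\mu$ are admissible test functions. Moreover, the hypothesis on $\phi_0$ says that $w(0)\in H^1$, so the initial datum can just be projected. Three successive estimates, for the energy, for $\nabla\mu$ and for $\nabla\uu$, then hold on every time interval, and one passage to the limit gives the global solution.

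To our knowledge this scheme is new. Most of the estimates performed on it have precedents, as follows.
\begin{itemize}
\item The estimate of $\nabla\mu$ is a discrete version of \cite[Theorem 2.4]{AGG2024}. We write it in terms of the material derivative, which is also used for a related model in \cite[Appendix C]{CD2026}. The concentration is estimated before the velocity, as in \cite{A2009,G2021}.
\item The elliptic bounds of Lemma \ref{L-ell} are known \cite{MZ2004,A2009,CG2020,HW2021}; we include their proof. The treatment of the variable viscosity follows \cite{GMT2019}, with a compactness argument in place of the interpolation inequality for the Stokes pressure.
\item Taking the derivative of a convex functional as the unknown is the idea of entropy variables \cite{J2015}. A pointwise change of unknown was used for the logarithmic Cahn-Hilliard equation in \cite{L2021}; ours includes the Laplacian. The term which restores the kinetic energy balance in the scheme is a standard device of numerical analysis \cite{GQ2000}.
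\item Uniqueness is proved by the relative energy method \cite{D1979}. For weak-strong uniqueness results on \eqref{AGG} and its variants, see \cite{AGG2024,GOW2026}.
\end{itemize}
The proof quotes no result from these papers. It uses only classical tools, which are listed in Section \ref{S-pre}.

\medskip
\noindent
\textbf{Plan of the paper.} Section \ref{S-pre} fixes the notation and the tools, and Section \ref{S-main} contains the statement. Existence is proved in Section \ref{S-ex}, uniqueness and continuous dependence in Section \ref{S-un}.

\section{Preliminaries}
\label{S-pre}

From now on $\Omega$ is a bounded domain of class $C^3$ in $\mathbb{R}^2$, or $\T^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $\overline f$ for the mean of $f$. The domain is omitted from the names of function spaces, and $L^p_TX$ stands for $L^p(0,T;X)$. We set $\rho_\ast=\min\{\rho_1,\rho_2\}$ and $\nu_\ast=\min\{\nu_1,\nu_2\}$. Constants $C$ depend only on $\Omega$, on the parameters of the system and on their subscripts.

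We use freely the Poincar\'e inequality, the embeddings $H^1\subset L^p$ ($p<\infty$) and $H^2\subset W^{1,4}\subset C(\overline\Omega)$, and the Ladyzhenskaya inequality $\|f\|_{L^4}^2\le C\|f\|\|f\|_{H^1}$. Trudinger's inequality \cite{T1967} implies that
\begin{equation}
\label{Tru}
\int_\Omega \cosh f\dx\le C_R\qquad\text{whenever }\|f\|_{H^1}\le R .
\end{equation}

Let $H^2_N=\{f\in H^2:\partial_{\nn}f=0\text{ on }\partial\Omega\}$. By the linear theory of the Neumann problem \cite[Chapter 2]{Gr}, the operator $-\Delta+a:H^2_N\to L^2$ is an isomorphism if $a\in L^\infty$ and $\inf a>0$. Furthermore, for $f\in H^2_N$,
\begin{equation}
\label{Neu}
\|f\|_{W^{2,4}}\le C\big(\|\Delta f\|_{L^4}+\|f\|_{L^4}\big),\qquad
\|f\|_{H^3}\le C\big(\|\nabla\Delta f\|+\|f\|\big),
\end{equation}
each left-hand side being finite when the right-hand side is.

For the following facts see, e.g., \cite{BF}. Let $\Hs$ be the space of divergence-free $L^2$ fields with zero normal trace. Its orthogonal complement in $L^2$ is $\nabla H^1$. Let $\Vs$ be the space of divergence-free $H^1$ fields with zero trace, and let $\Ws=\Vs\cap H^2$. On $\T^2$ these spaces contain the constants. Every $\uu\in\Vs$ satisfies $\|\nabla\uu\|^2=2\|D\uu\|^2$. The Stokes operator $\A:\Ws\to\Hs$ is given by
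\[
\A\uu=-\Delta\uu+\nabla\pi(\uu),\qquad \overline{\pi(\uu)}=0,
\]
where $\pi:\Ws\to H^1$ is linear and bounded. It is self-adjoint and nonnegative, with compact resolvent. For all $\uu\in\Ws$ and $\varepsilon>0$,
\begin{equation}
\label{Sto}
\|\uu\|_{H^2}\le C\big(\|\A\uu\|+\|\uu\|\big),\qquad
\|\pi(\uu)\|\le\varepsilon\|\uu\|_{H^2}+C_\varepsilon\|\uu\| .
\end{equation}
The first inequality is the regularity theorem for the Stokes problem. If the second one failed, there would be $\uu_n$ with $\|\uu_n\|_{H^2}=1$ and $\|\pi(\uu_n)\|>\varepsilon+n\|\uu_n\|$. Then $\uu_n\rightharpoonup0$ in $\Ws$, so $\pi(\uu_n)$ would tend to zero weakly in $H^1$ and strongly in $L^2$, a contradiction.

Finally, let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact. By the Aubin-Lions-Simon lemma \cite{S1987}, a bounded set of $L^p_TX\cap W^{1,2}(0,T;Z)$ is relatively compact in $L^2_TY$ if $p=2$, and in $C([0,T];Y)$ if $p=\infty$. The trace theorem \cite[Chapter 1, Theorem 3.1]{LM}, applied to the scales of $I+\A$ and $I-\Delta$, gives
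\begin{equation}
\label{LM}
\begin{split}
L^2_T\Ws\cap W^{1,2}(0,T;\Hs)&\subset C([0,T];\Vs),\\
L^2_T(H^3\cap H^2_N)\cap W^{1,2}(0,T;(H^1)')&\subset C([0,T];H^1).
\end{split}
\end{equation}

\section{Main result}
\label{S-main}

We call a pair $(\uu_0,\phi_0)$ \emph{admissible} if
\[
\uu_0\in\Vs,\quad \phi_0\in H^2_N,\quad \|\phi_0\|_{L^\infty}\le1,\quad |\overline{\phi_0}|<1,\quad
\mu_0:=-\Delta\phi_0+\Psi'(\phi_0)\in H^1 .
\]
The last condition includes $|\phi_0|<1$ a.e., since $\Psi'$ is infinite at $\pm1$. We measure the size of the pair by
\[
\Lambda_0=\|\uu_0\|_{H^1}+\|\phi_0\|_{H^1}+\|\mu_0\|_{H^1}+(1-|\overline{\phi_0}|)^{-1}.
\]

\begin{theorem}
\label{main}
Let $\Omega$ be a bounded domain of class $C^3$ in $\mathbb{R}^2$ or $\Omega=\T^2$, and let $(\uu_0,\phi_0)$ be admissible. There is a triple $(\uu,P,\phi)$, defined for all $t\ge0$, with the following properties for every $T>0$.
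\begin{itemize}
\item[(i)] It has the regularity
\begin{align*}
&\uu\in C([0,T];\Vs)\cap L^2_T\Ws\cap W^{1,2}(0,T;\Hs),\qquad P\in L^2_TH^1,\\
&\phi\in L^\infty_TH^3,\qquad \partial_t\phi\in L^\infty_T(H^1)'\cap L^2_TH^1,\qquad |\phi|<1\ \text{a.e.},\\
&\mu\in C([0,T];H^1)\cap L^2_TH^3\cap W^{1,2}(0,T;(H^1)'),\\
&F'(\phi),\,F''(\phi),\,F'''(\phi)\in L^\infty_TL^p\quad\text{for all }p\in[2,\infty).
\end{align*}
\item[(ii)] Equations \eqref{AGG} and conditions \eqref{BIC} hold almost everywhere.
\item[(iii)] Up to the addition of a function of time to $P$, it is the only triple satisfying \textup{(i)} and \textup{(ii)} on $[0,T]$. It depends continuously on the initial data in $\Hs\times H^1$. More precisely, if $(\vv,\psi)$ are the velocity and the concentration issued from another admissible pair $(\vv_0,\psi_0)$, then
\begin{equation}
\label{CD}
\sup_{[0,T]}\big(\|\vv-\uu\|+\|\psi-\phi\|_{H^1}\big)\le L\big(\|\vv_0-\uu_0\|+\|\psi_0-\phi_0\|_{H^1}\big).
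\end{equation}
For given $\Omega$ and parameters, $L$ depends only on upper bounds for $T$, $\Lambda_0$ and $\|\vv_0\|+\|\psi_0\|_{H^1}+(1-|\overline{\psi_0}|)^{-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains both well-posedness theorems of \cite{G2021} (Theorems 3.1 and 3.2 of the June 2020 preprint). The existence time in bounded domains is arbitrary, as in \cite{AGG2024}. Estimate \eqref{CD} is slightly stronger than the one in \cite[Section 6]{G2021}, since $L$ involves no higher norm of the perturbed data. The proof also shows that $\phi$ stays away from $\pm1$ on $\overline\Omega\times[0,T]$.
\end{remark}

\section{Proof of Theorem \ref{main}: Global Existence}
\label{S-ex}

\subsection{The Change of Unknown}
We shall use that $0\le F\le F(\pm1)<\infty$ and
\[
F'(s)=\theta\operatorname{artanh}s,\qquad F''(s)=\frac{\theta}{1-s^2}=\theta\cosh^2\big(F'(s)/\theta\big)\ge\theta .
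\]

\begin{lemma}
\label{L-ell}
Let $\phi\in H^2_N$ satisfy $|\phi|<1$ a.e.\ and $w:=-\Delta\phi+F'(\phi)\in H^1$. Then
\begin{equation}
\label{ell1}
\|w\|_{H^1}+\|F'(\phi)\|_{L^4}+\|\phi\|_{W^{2,4}}\le \frac{C}{1-|\overline\phi|}\big(1+\|\nabla w\|\big).
\end{equation}
If $\|w\|_{H^1}\le R$, then, for some $\delta_R>0$,
\begin{equation}
\label{ell2}
\|\phi\|_{H^3}\le C_R,\qquad \|\phi\|_{L^\infty}\le1-\delta_R .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_k$ be the truncation of $F'(\phi)$ at the levels $\pm k$, and let $2\le p<\infty$. Since $|g_k|^{p-2}g_k$ is a nondecreasing Lipschitz function of $\phi$, its inner product with $-\Delta\phi$ is nonnegative. Hence $\|g_k\|_{L^p}^p\le(w,|g_k|^{p-2}g_k)$. Applying H\"older's inequality and letting $k\to\infty$, we get
\begin{equation}
\label{Lp}
\|F'(\phi)\|_{L^p}\le\|w\|_{L^p},\qquad 2\le p<\infty .
\end{equation}
By \eqref{Neu}, it follows that $\|F'(\phi)\|_{L^4}+\|\phi\|_{W^{2,4}}\le C(1+\|w\|_{H^1})$.

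To bound $\overline w$, choose $c\in\{-1,1\}$ with $c\,\overline w=|\overline w|$. By convexity $F'(\phi)(c-\phi)\le F(c)$, and $(-\Delta\phi,c-\phi)\le0$. Thus
\[
|\Omega|\,|\overline w|\,(1-|\overline\phi|)\le(\overline w,c-\phi)=(w,c-\phi)+(w-\overline w,\phi)\le|\Omega|F(1)+C\|\nabla w\| .
\]
This proves \eqref{ell1}.

Now let $\|w\|_{H^1}\le R$. We use $\cosh^8x\le\cosh 8x$, expand $\cosh$ in its power series and apply \eqref{Lp} to each term. By \eqref{Tru},
\[
\theta^{-4}\int_\Omega F''(\phi)^4\dx\le\int_\Omega\cosh\big(8F'(\phi)/\theta\big)\dx\le\int_\Omega\cosh(8w/\theta)\dx\le C_R .
\]
Since $|\nabla g_k|\le F''(\phi)|\nabla\phi|$ and $\|\nabla\phi\|_{L^\infty}\le C_R$, we obtain $\|F'(\phi)\|_{W^{1,4}}\le C_R$. In particular $F'(\phi)$ is bounded in $L^\infty$, which is the second claim in \eqref{ell2}. The first one follows from \eqref{Neu}, because $\Delta\phi=F'(\phi)-w$ is bounded in $H^1$.
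\end{proof}

\begin{lemma}
\label{L-inv}
Let $U=\{\phi\in H^2_N:\|\phi\|_{L^\infty}<1\}$. For each $w\in H^1$ there is exactly one $\phi=\Phi(w)\in U$ with $-\Delta\phi+F'(\phi)=w$. The map $\Phi:H^1\to H^2_N$ is smooth, and $(\Phi'(w)\xi,\xi)>0$ for all $\xi\in H^1\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $H^2\subset C(\overline\Omega)$, the set $U$ is open in $H^2_N$ and $G(\phi)=-\Delta\phi+F'(\phi)$ is a smooth map from $U$ to $L^2$. It is injective, because $(G(\phi)-G(\psi),\phi-\psi)\ge\theta\|\phi-\psi\|^2$. Its derivative $-\Delta+F''(\phi)$ is an isomorphism. By the inverse function theorem, $G$ is a diffeomorphism onto an open subset of $L^2$.

The set $G(U)\cap H^1$ is therefore open in $H^1$, and it contains $0$. It is also closed. Indeed, if $G(\phi_n)\to w$ in $H^1$, then by \eqref{ell2} a subsequence of $\phi_n$ converges in $H^2$ to some $\phi\in U$, and $G(\phi)=w$. Hence $H^1\subset G(U)$, and we let $\Phi$ be the restriction of $G^{-1}$ to $H^1$. Finally, $\eta=\Phi'(w)\xi$ solves $-\Delta\eta+F''(\phi)\eta=\xi$, so $(\eta,\xi)\ge\theta\|\eta\|^2>0$ if $\xi\neq0$.
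\end{proof}

\subsection{The Approximate Problem}
Let $Y_m\subset H^2_N$ be spanned by the first $m$ eigenfunctions of the Neumann Laplacian, the first of which is constant. Let $\Vm\subset\Ws$ be spanned by the first $m$ eigenfunctions of $\A$. We denote the $L^2$-orthogonal projections onto these spaces by $\Pi_m$ and $\mathbb{P}_m$. On $H^1$ and $\Vs$, respectively, they do not increase the $L^2$ norm of the gradient, and they converge strongly to the identity.

The unknown is a curve $t\mapsto(\uu_m,w_m)\in\Vm\times Y_m$. We omit the index $m$ when no confusion can arise, and we define
\begin{equation}
\label{defs}
\begin{gathered}
\phi=\Phi(w),\qquad \mu=w-\theta_0\Pi_m\phi\in Y_m,\qquad \dot\phi=\partial_t\phi+\uu\cdot\nabla\phi,\\
\M=\rho(\phi)\uu-\beta\nabla\mu,\qquad r=\partial_t\rho(\phi)+\dv\M=\beta(\dot\phi-\Delta\mu),\\
\ff=-\phi\nabla\mu-(\M\cdot\nabla)\uu-\tfrac12r\uu .
\end{gathered}
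\end{equation}
The function $r$ is the defect in the mass balance; it will disappear in the limit. The approximate problem is
\begin{align}
\label{G1}
&\Pi_m\dot\phi=\Delta\mu,\\
\label{G2}
&(\rho(\phi)\partial_t\uu,\vv)+(\nu(\phi)D\uu,D\vv)=(\ff,\vv)\qquad\text{for all }\vv\in\Vm,
\end{align}
with $\uu(0)=\mathbb{P}_m\uu_0$ and $w(0)=\Pi_mw_0$, where $w_0=\mu_0+\theta_0\phi_0\in H^1$.

This is an ordinary differential equation. Indeed, \eqref{G1} reads
\[
\Pi_m\Phi'(w)\,\partial_tw=\Delta\mu-\Pi_m(\uu\cdot\nabla\phi),
\]
and $\Pi_m\Phi'(w)$ is positive definite on $Y_m$ by Lemma \ref{L-inv}. So \eqref{G1} expresses $\partial_tw$, and hence $r$ and $\ff\in L^2$, as smooth functions of $(\uu,w)$. Since $\rho(\phi)\ge\rho_\ast$, equation \eqref{G2} does the same for $\partial_t\uu$. The resulting vector field is smooth on all of $\Vm\times Y_m$. There is thus a smooth solution on a maximal interval $[0,T_m)$, and it is unbounded if $T_m<\infty$. The function $\phi$ is smooth in time with values in $U$, it lies in $H^3$ at each time, and
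\begin{equation}
\label{wt}
\partial_tw=-\Delta\partial_t\phi+F''(\phi)\partial_t\phi,\qquad \partial_t\phi\in H^2_N .
\end{equation}
This regularity justifies all the computations below.

By \eqref{ell2} we have $\phi_0\in U$, that is, $\phi_0=\Phi(w_0)$. Therefore $\phi_m(0)=\Phi(\Pi_mw_0)\to\phi_0$ in $H^2$. We consider only $m$ so large that $1-|\overline{\phi_m(0)}|\ge\frac12(1-|\overline{\phi_0}|)$.

Fix $T>0$. In the rest of this section, $K$ denotes constants which may also depend on upper bounds for $T$ and $\Lambda_0$, but not on $m$. The $H^1$ norms of $\uu(0)$ and $w(0)$ are at most $K$. By \eqref{ell2}, so are those of $\phi(0)$ and $\mu(0)$. Until $T_m=\infty$ is proved, we work on $[0,T]\cap[0,T_m)$.

\subsection{Energy Estimate}
\label{S-en}
Integrating \eqref{G1} over $\Omega$, we see that $\dot\phi$ and $\partial_t\phi$ have zero mean. In particular $\overline\phi$ is constant in time. We take $\vv=\uu$ in \eqref{G2} and use the definition of $r$, and we test \eqref{G1} with $\mu$. This gives
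\begin{align*}
\ddt\int_\Omega\frac12\rho(\phi)|\uu|^2\dx+\int_\Omega\nu(\phi)|D\uu|^2\dx&=-(\phi\nabla\mu,\uu),\\
\ddt\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)-\frac{\theta_0}{2}|\Pi_m\phi|^2\Big)\dx+\|\nabla\mu\|^2&=(\phi\nabla\mu,\uu).
\end{align*}
We add the two identities and integrate in time. Since $F(\phi)$ and $\|\Pi_m\phi\|$ are bounded,
\begin{equation}
\label{B0}
\|\uu\|_{L^\infty_TL^2}+\|\uu\|_{L^2_TH^1}+\|\phi\|_{L^\infty_TH^1}\le K .
\end{equation}
As $\|\nabla w\|\le\|\nabla\mu\|+\theta_0\|\nabla\phi\|$, inequality \eqref{ell1} now yields
\begin{equation}
\label{B1}
\|w\|_{H^1}+\|F'(\phi)\|_{L^4}+\|\phi\|_{W^{2,4}}\le K(1+\|\nabla\mu\|).
\end{equation}
By the H\"older and Sobolev inequalities, this implies
\begin{equation}
\label{B2}
\|F'(\phi)\uu\|+\|\nabla(\uu\cdot\nabla\phi)\|\le K\|\uu\|_{H^1}(1+\|\nabla\mu\|).
\end{equation}

\subsection{High-Order Estimate for the Concentration}
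We test \eqref{G1} with $\partial_t\mu=\partial_tw-\theta_0\Pi_m\partial_t\phi\in Y_m$. Since $(\dot\phi,\Pi_m\partial_t\phi)=(\Delta\mu,\partial_t\phi)$, we obtain
\[
\frac12\ddt\|\nabla\mu\|^2+(\partial_tw,\dot\phi)
=-\theta_0(\nabla\mu,\nabla\partial_t\phi)
=-\theta_0\big(\nabla\mu,\nabla\dot\phi-\nabla(\uu\cdot\nabla\phi)\big).
\]
In \eqref{wt} we write $F''(\phi)\partial_t\phi=F''(\phi)\dot\phi-\dv(F'(\phi)\uu)$. An integration by parts gives
\[
(\partial_tw,\dot\phi)=\|\nabla\dot\phi\|^2+\int_\Omega F''(\phi)\dot\phi^2\dx+\big(F'(\phi)\uu-\nabla(\uu\cdot\nabla\phi),\nabla\dot\phi\big).
\]
There are no boundary terms, because $\partial_{\nn}\partial_t\phi=0$ and $\uu=\mathbf{0}$ on $\partial\Omega$. The integral containing $F''$ is nonnegative, so \eqref{B2} and Young's inequality lead to
\[
\ddt\|\nabla\mu\|^2+\|\nabla\dot\phi\|^2\le K\big(1+\|\uu\|_{H^1}^2\big)\big(1+\|\nabla\mu\|^2\big).
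\]
By \eqref{B0} and Gronwall's lemma,
\[
\|\nabla\mu\|_{L^\infty_TL^2}+\|\dot\phi\|_{L^2_TH^1}\le K .
\]
In view of \eqref{B0} and \eqref{B1}, the curve $(\uu,w)$ is bounded on bounded time intervals. Hence $T_m=\infty$.

From \eqref{B1} and \eqref{ell2} we now get
\begin{equation}
\label{B3}
\|\mu\|_{L^\infty_TH^1}+\|\phi\|_{L^\infty_TH^3}\le K,\qquad |\phi|\le1-K^{-1}\quad\text{on }\overline\Omega\times[0,T].
\end{equation}
Next, $\partial_t\phi=\dot\phi-\uu\cdot\nabla\phi$, $\Delta\mu=\Pi_m\dot\phi$ and $r=\beta(\dot\phi-\Pi_m\dot\phi)$. So \eqref{B2} and \eqref{Neu} bound the first three terms in
\begin{equation}
\label{B4}
\|\partial_t\phi\|_{L^2_TH^1}+\|\mu\|_{L^2_TH^3}+\|r\|_{L^2_TH^1}+\|\M\|_{L^4_TL^4}\le K .
\end{equation}
The last term is bounded by the Ladyzhenskaya inequality, since $\uu$ and $\nabla\mu$ are bounded in $L^\infty_TL^2\cap L^2_TH^1$.

\subsection{High-Order Estimate for the Velocity}
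Write $\nu=\nu(\phi)$ and set
\[
y=1+\int_\Omega\nu|D\uu|^2\dx,\qquad h=1+\|\M\|_{L^4}^2+\|r\|_{H^1}+\|\partial_t\phi\|_{H^1}.
\]
By \eqref{B0}, \eqref{B3} and \eqref{B4}, we have $\|\uu\|_{H^1}\le K\sqrt y$, $\|\nabla\nu\|_{L^\infty}\le K$ and $\|h\|_{L^2(0,T)}\le K$. For every $\varepsilon>0$,
\begin{equation}
\label{f}
\|\ff\|\le K+C\|\M\|_{L^4}\|\uu\|_{H^1}^{\frac12}\|\uu\|_{H^2}^{\frac12}+C\|r\|_{H^1}\|\uu\|_{H^1}
\le\varepsilon\|\uu\|_{H^2}+K_\varepsilon h\sqrt y .
\end{equation}
With $\pi=\pi(\uu)$, the viscous term can be written as
\[
-\dv(\nu D\uu)=\tfrac12\nu\A\uu+\tfrac12\pi\nabla\nu-D\uu\,\nabla\nu-\tfrac12\nabla(\nu\pi).
\]
The last term is orthogonal to $\Hs$. Taking $\vv=\A\uu\in\Vm$ in \eqref{G2}, we therefore find
\[
\|\A\uu\|\le K\big(\|\partial_t\uu\|+\|\ff\|+\|\pi\|+\|\nabla\uu\|\big).
\]
By \eqref{Sto} and \eqref{f} with a small $\varepsilon$, it follows that
\begin{equation}
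\label{H2}
\|\uu\|_{H^2}\le K\big(\|\partial_t\uu\|+h\sqrt y\big).
\end{equation}
The choice $\vv=\partial_t\uu$ in \eqref{G2} gives
\begin{align*}
\tfrac12y'+\rho_\ast\|\partial_t\uu\|^2
&\le\|\ff\|\|\partial_t\uu\|+C\|\partial_t\phi\|_{L^4}\|D\uu\|\|D\uu\|_{L^4}\\
&\le\big(\varepsilon\|\uu\|_{H^2}+K_\varepsilon h\sqrt y\big)\|\partial_t\uu\|+Kh\sqrt y\,\|\uu\|_{H^2}.
\end{align*}
We insert \eqref{H2}, choose $\varepsilon$ small and apply Young's inequality. The result is
\[
y'+\rho_\ast\|\partial_t\uu\|^2\le Kh^2y .
\]
Gronwall's lemma and \eqref{H2} then give
\begin{equation}
\label{B5}
\|\uu\|_{L^\infty_TH^1}+\|\uu\|_{L^2_TH^2}+\|\partial_t\uu\|_{L^2_TL^2}\le K .
\end{equation}

\subsection{Passage to the Limit}
We restore the index $m$ and put $Q=\Omega\times(0,T)$. Along a diagonal subsequence, $\uu_m$, $\phi_m$ and $\mu_m$ converge weakly or weakly-$\ast$ in the spaces of \eqref{B3}, \eqref{B4} and \eqref{B5}, for every $T$. The limits $\uu$, $\phi$ and $\mu$ obey the same bounds and the same boundary conditions. By the Aubin-Lions-Simon lemma,
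\[
\uu_m\to\uu\ \text{ in }C([0,T];\Hs)\cap L^2_T\Vs,\qquad \phi_m\to\phi\ \text{ in }C([0,T];H^2).
\]
In particular the initial conditions hold, and $\phi_m\to\phi$ uniformly. By \eqref{B3}, $F'(\phi_m)\to F'(\phi)$ uniformly as well. Passing to the limit in $\mu_m=-\Delta\phi_m+F'(\phi_m)-\theta_0\Pi_m\phi_m$, we obtain \eqref{AGG}$_4$.

Next, $\dot\phi_m\rightharpoonup\partial_t\phi+\uu\cdot\nabla\phi$ in $L^2(Q)$. The projections $\Pi_m$ are self-adjoint and converge strongly to the identity, so $\Pi_m\dot\phi_m$ has the same weak limit. This proves \eqref{AGG}$_3$, and it shows that $r_m\rightharpoonup0$ in $L^2(Q)$. Also $\M_m\rightharpoonup\M=\rho(\phi)\uu-\beta\nabla\mu$ in $L^2(Q)$.

Fix $\vv\in\mathbf{V}_k\subset L^\infty$. Each term of $\ff_m$ is the product of a weakly and a strongly convergent sequence in $L^2(Q)$, while $\rho(\phi_m)$ and $\nu(\phi_m)$ converge uniformly. We may thus pass to the limit in \eqref{G2}, in the sense of distributions in time. We find that, for almost every $t$, the field
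\[
\rho(\phi)\partial_t\uu+(\M\cdot\nabla)\uu-\dv(\nu(\phi)D\uu)+\phi\nabla\mu
\]
is orthogonal to every $\mathbf{V}_k$. This field belongs to $L^2(Q)$, since $\M$ and $\nabla\uu$ are in $L^4(Q)$. It is therefore equal to $-\nabla q$ for some $q\in L^2_TH^1$. This is \eqref{NC}, so \eqref{AGG}$_1$ holds with $P=q-\frac12|\nabla\phi|^2-\Psi(\phi)+\phi\mu\in L^2_TH^1$.

It remains to complete the list in (i). The functions $F'(\phi)$, $F''(\phi)$ and $F'''(\phi)$ are bounded on $Q$ by \eqref{B3}. For $\eta\in H^1$, equations \eqref{AGG}$_{3,4}$ give
\[
(\partial_t\phi,\eta)=(\phi\uu-\nabla\mu,\nabla\eta),\qquad
\ddt(\mu,\eta)=(\nabla\partial_t\phi,\nabla\eta)+(\Psi''(\phi)\partial_t\phi,\eta).
\]
Hence $\partial_t\phi\in L^\infty_T(H^1)'$ and $\partial_t\mu\in L^2_T(H^1)'$. The time continuity of $\uu$ and $\mu$ follows from \eqref{LM}. This proves (i) and (ii).

\section{Uniqueness and Continuous Dependence}
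\label{S-un}

Let $(\uu_j,P_j,\phi_j)$, $j=1,2$, satisfy (i) and (ii) on $[0,T]$, with possibly different initial data. In this section $\uu$, $\phi$, $\mu$, $\M$ and $q$ denote the differences $\uu_1-\uu_2$, $\phi_1-\phi_2$, and so on. The constants $K$ depend on the $L^\infty_TH^1$ norms of $\uu_2$, $\phi_2$ and $\mu_2$, but not on the first solution. We put
\begin{gather*}
N=\|\uu\|+\|\phi\|_{H^1},\qquad S=\|\nabla\uu\|+\|\nabla\mu\|,\\
g=1+\|\partial_t\uu_2\|+\|\uu_2\|_{H^2}+\|\partial_t\phi_2\|_{H^1}+\|F'(\phi_1)\|_{L^4}\in L^2(0,T).
\end{gather*}

By Lemma \ref{L-ell}, applied with $w=\mu_j+\theta_0\phi_j$, both concentrations stay away from $\pm1$. In particular $|\phi_2|\le1-\delta$ with $\delta^{-1}\le K$. The remainders
\[
B=F(\phi_1)-F(\phi_2)-F'(\phi_2)\phi,\qquad R=F'(\phi_1)-F'(\phi_2)-F''(\phi_2)\phi
\]
satisfy
\begin{equation}
\label{BR}
\tfrac{\theta}{2}\phi^2\le B\le K\phi^2,\qquad |R|\le K\big(1+|F'(\phi_1)|\big)\phi^2 .
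\end{equation}
The lower bound holds because $F''\ge\theta$. The upper bounds follow from Taylor's formula where $|\phi|\le\delta/2$, and from $1\le4\delta^{-2}\phi^2$ elsewhere. Consequently, the relative energy
\[
Z=\int_\Omega\Big(\frac12\rho(\phi_1)|\uu|^2+\frac12|\nabla\phi|^2+B\Big)\dx
\]
satisfies $C^{-1}N^2\le Z\le KN^2$. It is absolutely continuous by (i).

We have $\partial_tB=(F'(\phi_1)-F'(\phi_2))\partial_t\phi+R\,\partial_t\phi_2$ and $\partial_t\phi=\dv(\nabla\mu-\phi_1\uu-\phi\uu_2)$. Using $\|\phi_1\uu+\phi\uu_2\|\le KN$ and \eqref{BR}, we obtain
\begin{equation}
\label{U1}
\begin{split}
\ddt\int_\Omega\Big(\frac12|\nabla\phi|^2+B\Big)\dx
&=(\mu+\theta_0\phi,\partial_t\phi)+(R,\partial_t\phi_2)\\
&=-(\nabla\mu+\theta_0\nabla\phi,\nabla\mu-\phi_1\uu-\phi\uu_2)+(R,\partial_t\phi_2)\\
&\le-\|\nabla\mu\|^2+KNS+Kg^2N^2 .
\end{split}
\end{equation}

The difference of the two equations \eqref{NC} is
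\begin{multline*}
\rho(\phi_1)\partial_t\uu+(\M_1\cdot\nabla)\uu-\dv(\nu(\phi_1)D\uu)+\nabla q\\
=-\phi(\beta\partial_t\uu_2+\nabla\mu_2)-\phi_1\nabla\mu+\tfrac{\nu_1-\nu_2}{2}\dv(\phi D\uu_2)-(\M\cdot\nabla)\uu_2 ,
\end{multline*}
where $\M=\rho(\phi_1)\uu+\beta\phi\uu_2-\beta\nabla\mu$ satisfies $\|\M\|\le K(N+S)$. The Ladyzhenskaya inequality gives $\|\nabla\uu_2\|_{L^4}^2\le Kg$ and $\|\uu\|_{L^4}^2\le CN(N+S)$. We test with $\uu$ and use $\partial_t\rho(\phi_1)+\dv\M_1=0$. This yields
\begin{equation}
\label{U2}
\begin{split}
\ddt\int_\Omega\frac12\rho(\phi_1)|\uu|^2\dx+\frac{\nu_\ast}{2}\|\nabla\uu\|^2
&\le Kg\|\phi\|_{L^4}\|\uu\|_{L^4}+\|\nabla\mu\|\|\uu\|\\
&\quad+C\|\nabla\uu_2\|_{L^4}\big(\|\phi\|_{L^4}\|\nabla\uu\|+\|\M\|\|\uu\|_{L^4}\big)\\
&\le KgN(N+S)+K(gN)^{\frac12}(N+S)^{\frac32}.
\end{split}
\end{equation}
We add \eqref{U1} and \eqref{U2}, and absorb $S$ by Young's inequality. We find $Z'\le Kg^2Z$, and therefore
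\begin{equation}
\label{U3}
\sup_{[0,T]}N\le K\exp\big(K\|g\|_{L^2(0,T)}^2\big)N(0).
\end{equation}
If the initial data agree, then $\uu_1=\uu_2$ and $\phi_1=\phi_2$, and hence $\nabla P_1=\nabla P_2$. This proves uniqueness.

The second solution is thus the one constructed in Section \ref{S-ex}. All its norms entering \eqref{U3} are bounded in terms of $T$ and the size $\Lambda_0$ of its data. The first solution enters the constant in \eqref{U3} only through $\|F'(\phi_1)\|_{L^2_TL^4}$. It conserves $\overline{\phi_1}$ and satisfies \eqref{EE}, by the computation of Section \ref{S-en} with $r=0$ and without projections. So \eqref{ell1} and \eqref{EE} give
\[
\|F'(\phi_1)\|_{L^2_TL^4}\le\frac{C_T}{1-|\overline{\phi_1(0)}|}\big(1+\|\uu_1(0)\|+\|\phi_1(0)\|_{H^1}\big).
\]
Hence \eqref{U3} implies \eqref{CD}, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
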